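\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbB}{\mathbb B}\newcommand{\bbC}{\mathbb C}\newcommand{\bbD}{\mathbb D}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fgpBim}{{\sf Bim_{fgp}}}
\newcommand{\PQN}{{\sf PQN}}
\newcommand{\lo}{\lfloor\bbD\rfloor}
\newcommand{\hi}{\lceil\bbD\rceil}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

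\begin{document}

\title{\textbf{Discrete Inclusions of Simple C*-algebras\\ and Their Intermediate Subalgebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Over a simple unital C*-algebra, we characterize reduced crossed products by outer actions of unitary tensor categories with no reference to conditional expectations or inner products. They are the simple irreducible extensions densely spanned by bimodules that are finitely generated projective on both sides. We sort all their intermediate C*-algebras by subalgebra objects, and obtain a full Galois correspondence in the tracial case. In general the Galois correspondence is false: some irreducible C*-discrete inclusion $\cO_2\subset B$ has an intermediate algebra that is projective-quasi-regular but not C*-discrete. This answers two questions of Hern\'andez Palomares and Nelson.
\end{abstract}

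\section*{Introduction}

Izumi, Longo and Popa \cite{ILP} singled out the discrete subfactors as a class that behaves like crossed products by discrete groups, and C.~Jones and Penneys \cite{JP} described the extremal irreducible ones over a ${\rm II}_1$-factor by algebra objects in unitary tensor categories (UTCs). Hern\'andez Palomares and Nelson carried this description over to C*-algebras. Their main theorem \cite[Theorem A]{HPN} identifies the irreducible \emph{C*-discrete} inclusions $A\subset B$ with the reduced crossed products $A\subset A\rtimes_{F,r}\bbB$, where $F$ is an outer action of a UTC and $\bbB$ is a connected C*-algebra object. We strengthen that theorem in two ways when $A$ is simple, and we show that its discreteness hypothesis cannot be relaxed to projective-quasi-regularity.

The definition of C*-discreteness starts from a faithful conditional expectation $E\colon B\to A$, and asks that $B$ be densely spanned by dualizable Hilbert bimodules for the inner product given by $E$. Our first result shows that this analytic structure is forced by the underlying algebra. Call $A\subset B$ \emph{algebraically discrete} if $B$ is densely spanned by $A$-$A$ sub-bimodules that are finitely generated and projective, in the sense of ring theory, both as left and as right modules.

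\begin{thmalpha}[Theorem~\ref{thm:char}]\label{thmA}
Let $A$ be a simple unital C*-algebra and let $A\subset B$ be irreducible and algebraically discrete. Then there is exactly one conditional expectation $E\colon B\to A$, and $E$ is faithful if and only if $B$ is simple. For every outer action $F\colon\cC\to\fgpBim(A)$ we obtain an equivalence of categories
\[
\left\{A\subset B\ \middle|\
\begin{aligned}
&B\text{ simple},\quad A'\cap B=\bbC1,\\
&\text{algebraically discrete},\quad \cC_{A\subset B}\subseteq F[\cC]
\end{aligned}\right\}
\ \cong\
\left\{\begin{aligned}&\text{connected C*-algebra}\\&\text{objects }\bbB\text{ in }\cC\end{aligned}\right\},
\]
where the morphisms on the left are all the $A$-$A$ bimodular ucp maps.
\end{thmalpha}

Simplicity of $A$ cannot be weakened to triviality of the center (Example~\ref{ex:nonsimple}). For regular inclusions, where the bimodules are invertible, the corresponding characterization is due to Kwa\'sniewski and Meyer \cite{KM}; see also \cite{BCP}. In another direction, irreducibility was relaxed in \cite{HHP}.

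One would next like the equivalence to account for every C*-algebra between $A$ and $B$, as it does for subfactors \cite{ILP,Tom,JP}. For simple C*-algebras, Galois correspondences are known in finite index \cite{Izu02}, for discrete groups and Fell bundles over them \cite{CS,KM}, and for compact groups \cite{Muk,Izu24}. For UTCs, \cite[Theorem A]{HPN2} treats the intermediate algebras that are already known to be C*-discrete and to carry a compatible expectation. The introduction of \cite{HPN2} asks whether these assumptions are redundant when $A$ is simple. Hern\'andez Palomares and Mukohara \cite{HPM} proved that all intermediate algebras are simple when $A$ is simple and separable. We describe them as follows.

\begin{thmalpha}[Theorems~\ref{thm:intervals} and~\ref{thm:galois}]\label{thmB}
Let $A$ be simple and let $A\subset B$ be irreducible and C*-discrete, with algebra object $\bbB$. Each subalgebra object $\bbD\subseteq\bbB$ determines two intermediate C*-algebras
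\[
A\rtimes_r\bbD\cong\lo\ \subseteq\ \hi,
\]
and every intermediate C*-algebra lies between $\lo$ and $\hi$ for exactly one $\bbD$. If $\bbB$ is tracial, or merely tracial up to scaling, then $\lo=\hi$ for all $\bbD$. In that case $\bbD\mapsto A\rtimes_r\bbD$ is an isomorphism onto the lattice of \emph{all} intermediate C*-algebras.
\end{thmalpha}

Here $\hi$ consists of the elements whose Fourier coefficients lie in $\bbD$, and $\lo$ is the closure of those with finitely many nonzero coefficients. The natural conjecture is that these always agree. It is false, even over a Cuntz algebra.

\begin{thmalpha}[Theorem~\ref{thm:counter}]\label{thmC}
There are simple separable C*-algebras $\cO_2\subset D\subset B$ such that $\cO_2\subset B$ is irreducible and C*-discrete, while $\cO_2\subset D$ is projective-quasi-regular but not C*-discrete.
\end{thmalpha}

Thus the question of \cite{HPN2} has a positive answer in the tracial case and a negative one in general. Theorem~\ref{thmC} also answers the question, raised in \cite[\S3.3]{HPN}, whether projective-quasi-regularity implies C*-discreteness. Moreover, the standard invariant does not determine a projective-quasi-regular inclusion.

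Theorems~\ref{thmA} and~\ref{thmB} rest on a fixed point theorem for C*-convex sets in Hilbert modules over a simple C*-algebra (Theorem~\ref{thm:fixed}). Its proof adapts the classical argument with a vector of minimal norm. For an irreducible dualizable bimodule over a separable algebra, it recovers the automatic freeness of outer actions \cite[Corollary B]{HPM}, which builds on \cite{Kis,CS,Izu24}. Theorem~\ref{thmC} uses Osajda's groups containing expanders \cite{Osa}, together with the spectral projections that Higson, Lafforgue and Skandalis \cite{HLS} used to exhibit failures of exactness.

\tableofcontents

\section{Preliminaries}

Throughout, $A$ is a simple unital C*-algebra unless we say otherwise. Inclusions and module actions are unital, and scalars act in the same way on both sides of a bimodule.

\subsection{Hilbert C*-bimodules}
We follow the conventions of \cite[\S1]{HPN}. An object of $\fgpBim(A)$ is an $A$-$A$ bimodule $K$ that is a right Hilbert module under $\langle\,\cdot\mid\cdot\,\rangle$ and a left Hilbert module under ${}_A\langle\,\cdot\,,\cdot\,\rangle$. The two norms are equivalent, each action is a $*$-representation for the inner product of the other side, and there are finite left and right Pimsner--Popa bases. These objects form a UTC, with conjugates $\overline K$ and with a tensor product $\boxtimes$ that agrees with the algebraic one over $A$. In particular each object is a finite direct sum of simple ones, and Schur's Lemma holds.

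Expanding in a basis shows that a bimodule map from $K$ to a Banach bimodule is bounded, and that it is adjointable if the target is in $\fgpBim(A)$. A vector $\xi$ is \textbf{central} if $a\xi=\xi a$ for all $a\in A$. A simple object $K\not\cong A$ has no nonzero central vector.

\subsection{C*-discrete inclusions}
An inclusion $A\subset B$ is \textbf{irreducible} if $A'\cap B=\bbC1$. For any inclusion and any $K\in\fgpBim(A)$, let $\langle B\rangle(K)$ be the space of bimodule maps $K\to B$. These spaces carry a product and an involution,
\[
(f\cdot g)(\xi\boxtimes\eta)=f(\xi)g(\eta),\qquad f^\sharp(\overline\xi)=f(\xi)^*.
\]
Using these and direct sums, we see that
\[
B^\diamondsuit:=\{f(\xi)\mid K\in\fgpBim(A),\ f\in\langle B\rangle(K),\ \xi\in K\}
\]
is a $*$-algebra containing $A$. The \textbf{support} $\cC_{A\subset B}$ is the UTC generated by the simple $K$ with $\langle B\rangle(K)\neq0$.

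Given a faithful conditional expectation $E\colon B\to A$, let $\cB\supset B\Omega$ be the completion of $B$ for the inner product $E(x^*y)$. Then $B^\diamondsuit$ is the projective quasi-normalizer $\PQN(A\subset B)$ of \cite[\S2.1]{HPN}. The inclusion is \textbf{C*-discrete} if $B^\diamondsuit$ is dense in $B$, and \textbf{projective-quasi-regular} (\textbf{PQR}) if $B^\diamondsuit\Omega$ is dense in $\cB$.

\begin{thm}[{\cite[Theorem A, Corollary B]{HPN}}]\label{thm:HPN}
Let $A$ be unital with trivial center. If $A\subset B$ is irreducible and C*-discrete, then $\langle B\rangle$ is a connected C*-algebra object, and $B\cong A\rtimes_r\langle B\rangle$ over $A$. Given an outer action $F\colon\cC\to\fgpBim(A)$, the functor $\bbB\mapsto A\rtimes_{F,r}\bbB$ is an equivalence between
\begin{itemize}[nosep]
\item connected C*-algebra objects in $\cC$, with categorical ucp maps, and
\item irreducible C*-discrete inclusions with $\cC_{A\subset B}\subseteq F[\cC]$, with bimodular ucp maps that preserve the expectations.
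\end{itemize}
\end{thm}

\subsection{Further results that we quote}
The first of these is used in Section~\ref{sec:avg}, and the others only in Section~\ref{sec:example}.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{q:haa} A bounded representation of a C*-algebra on a Hilbert space that has a cyclic vector is similar to a $*$-representation \cite[Theorem 1.1]{Haa}.
\item\label{q:exp} For large primes $\ell$, the Cayley graphs of $SL_2(\mathbb F_\ell)$ and $PSL_2(\mathbb F_\ell)$ with generators $\left(\begin{smallmatrix}1&\pm2\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\\pm2&1\end{smallmatrix}\right)$ are connected and $4$-regular. They have a uniform spectral gap, and hence diameter $O(\log\ell)$, by Selberg's theorem \cite[\S4.4]{Lub}. Their girth is at least a constant times $\log\ell$ \cite{Mar}.
\item\label{q:osa} Take a sequence of finite connected graphs of bounded degree, with girth tending to infinity and diameter at most a constant times the girth. Then the members of some subsequence embed isometrically into the Cayley graph of one finitely generated group \cite[Theorem 1 and \S3]{Osa}.
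\item\label{q:kum} Let $C$ be a separable unital commutative C*-algebra, represented faithfully and with infinite multiplicity on a separable Hilbert space $\mathcal H$. The Toeplitz--Pimsner algebra of the $C$-$C$ correspondence $\mathcal H\otimes C$ is simple and nuclear \cite{Kum}.
\item\label{q:kis} The reduced crossed product of a simple unital C*-algebra by an outer action of a countable group is simple \cite{Kis}. If $C$ is simple, separable, unital and nuclear, then $C\otimes\cO_2\cong\cO_2$ \cite{KP}.
\end{enumerate}

\section{Averaging over a simple C*-algebra}\label{sec:avg}

\subsection{A fixed point theorem}
A finite column $c=(c_1,\dots,c_k)$ over $A$ with $\sum_i c_i^*c_i=1$ acts on every $A$-$A$ bimodule by
\[
\theta_c(\xi)=\sum_i c_i^*\,\xi\,c_i.
\]
We write $\Theta$ for the set of these \textbf{averaging operators}. It is convex and closed under composition. Its elements commute with bimodule maps, fix central vectors, and act as ucp maps on any C*-algebra containing $A$. Simplicity enters through the following observation.

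\begin{lem}\label{lem:top}
If $h\in A$ is self-adjoint and $t<\max\Sp(h)$, then $\theta(h)\geq t$ for some $\theta\in\Theta$.
\end{lem}
\begin{proof}
The element $e=(h-t)_+$ is nonzero and $ehe\geq te^2$. As $A$ is simple and unital, $\sum_i b_i^*e^2b_i=1$ for finitely many $b_i\in A$. Take $c_i=eb_i$.
\end{proof}

\begin{thm}\label{thm:fixed}
Let $X$ be a right Hilbert $A$-module, with a left action given by a completely bounded homomorphism $\lambda$ from $A$ to the adjointable operators on $X$. Then every nonempty closed convex $\Theta$-invariant set $S\subseteq X$ contains a central vector.
\end{thm}
\begin{proof}
Put $\gamma=\|\lambda\|_{cb}$ and write $|\zeta|^2=\langle\zeta\mid\zeta\rangle$. We regard $M_n(X)$ as a Hilbert $M_n(A)$-module, and let $\xi^{(n)}\in M_n(X)$ be the diagonal matrix with entries $\xi$. Define a norm by
\[
N(\xi)=\sup\big\{\|a\,\xi^{(n)}\|\ \big|\ n\geq1,\ a\in M_n(A),\ \|a\|\leq1\big\}.
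\]
Then $\|\xi\|\leq N(\xi)\leq\gamma\|\xi\|$. Padding with zero rows shows that rectangular contractions $a$ are also allowed. If $\theta=\theta_c$ and $C=1_n\otimes c\in M_{kn,n}(A)$, then $C$ is an isometry and
\begin{equation}\label{eq:move}
a\,\theta(\xi)^{(n)}=(aC^*)\,\xi^{(kn)}\,C.
\end{equation}
Hence $N(\theta(\xi))\leq N(\xi)$.

Let $\delta=\inf_SN$. Take $\xi,\eta\in S$ with $N(\xi),N(\eta)\leq r$, and put $m=(\xi+\eta)/2$ and $d=(\xi-\eta)/2$. For a unitary $u\in M_n(A)$, the parallelogram law gives $|um^{(n)}|^2+|ud^{(n)}|^2\leq r^2$. Also $|d^{(n)}|^2=|u^*ud^{(n)}|^2\leq\gamma^2|ud^{(n)}|^2$. Therefore
\begin{equation}\label{eq:par}
|a\,m^{(n)}|^2\leq r^2-\gamma^{-2}\,1_n\otimes|d|^2
\end{equation}
for all unitaries $a\in M_n(A)$. The left side is an operator convex function of $a$, so \eqref{eq:par} holds for all contractions by the Russo--Dye Theorem.

Given $t<\|d\|^2$, Lemma~\ref{lem:top} provides $\theta$ with $\theta(|d|^2)\geq t$. By \eqref{eq:move} and \eqref{eq:par}, every contraction $a\in M_n(A)$ satisfies
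\[
|a\,\theta(m)^{(n)}|^2\leq C^*\big(r^2-\gamma^{-2}\,1_{kn}\otimes|d|^2\big)C\leq r^2-\gamma^{-2}t.
\]
Since $\theta(m)\in S$, we get $\delta^2\leq r^2-\gamma^{-2}t$, and so
\[
\|\xi-\eta\|^2\leq4\gamma^2(r^2-\delta^2).
\]
Thus minimizing sequences are Cauchy, and $N$ attains its minimum on $S$ at a unique point $\xi_0$. For a unitary $u\in A$ we have $u^*\xi_0u\in S$ and $N(u^*\xi_0u)\leq\delta$. Hence $u^*\xi_0u=\xi_0$, and $\xi_0$ is central.
\end{proof}

In particular, the closure of $\Theta\xi$ contains a central vector whenever $\xi\in K\in\fgpBim(A)$. This property passes to limits.

\begin{lem}\label{lem:limit}
Let $X$ be a Banach $A$-$A$ bimodule on which $\Theta$ acts by contractions. Suppose that the ranges of the bimodule maps $K\to X$, for $K\in\fgpBim(A)$, span a dense subspace. Then for every $x\in X$, the closure of $\Theta x$ contains a central vector.
\end{lem}
\begin{proof}
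Any $y\in X$ is close to some $f(\xi)$. So by Theorem~\ref{thm:fixed}, some $\theta(y)$ is as close as we like to a central vector. Starting from $x_0=x$, choose $x_n\in\Theta x_{n-1}$ and central $z_n$ with $\|x_n-z_n\|<2^{-n}$. As $\Theta$ fixes $z_n$, we also have $\|x_{n+1}-z_n\|<2^{-n}$. Hence $(x_n)$ converges, and its limit is central.
\end{proof}

\subsection{Inner products on projective bimodules}
We shall now use Theorem~\ref{thm:fixed} to produce inner products. Call a bimodule \textbf{biprojective} if it is finitely generated and projective as a left module and as a right module.

\begin{lem}\label{lem:cb}
Let $X\neq0$ be a biprojective Banach bimodule. Identify it as a right module with $pA^m$, for a projection $p\in M_m(A)$. This identification is a homeomorphism, and the left action $\lambda\colon A\to pM_m(A)p$ is completely bounded. In particular Theorem~\ref{thm:fixed} applies to $X$.
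\end{lem}
\begin{proof}
The module map $pA^m\to X$ is continuous, so it is a homeomorphism by the Open Mapping Theorem. Thus $\lambda$ is bounded. Let $(\pi,\mathcal H,\omega)$ be a cyclic $*$-representation of $A$. It is faithful, so $pM_m(A)p$ acts faithfully on $X\boxtimes_A\mathcal H=\pi(p)\mathcal H^m$. Let $x_1,\dots,x_k$ generate $X$ as a left module. Then $\sum_i\lambda(A)x_i\boxtimes\omega=X\boxtimes\omega$ is dense in this Hilbert space. So $(x_i\boxtimes\omega)_i$ is cyclic for the bounded representation $\lambda\otimes{\rm id}$ of $M_k(A)$. By \ref{q:haa} this representation is completely bounded, and hence so is $\lambda$.
\end{proof}

\begin{prop}\label{prop:unitarize}
Every biprojective Banach $A$-$A$ bimodule is isomorphic to an object of $\fgpBim(A)$. So is every biprojective sub-bimodule, not assumed closed, of a C*-algebra $B\supset A$.
\end{prop}
\begin{proof}
Let $X=pA^m$ and $\lambda$ be as in Lemma~\ref{lem:cb}, and put $\gamma=\|\lambda\|_{cb}$. Make $W=pM_m(A)p$ a Banach bimodule by
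\[
a\cdot h\cdot b=\lambda(a)\,h\,\lambda(b^*)^*.
\]
The map $\xi\otimes\overline\eta\mapsto\xi\eta^*$ is a bimodule isomorphism $X\otimes_A\overline X\to W$, so $W$ is biprojective. In $W$ we have $\theta_c(p)=RR^*$, where $R$ is the row $(\lambda(c_i^*))_i$. The column $(\lambda(c_i))_i$ is a right inverse of $R$ of norm at most $\gamma$, so $\theta_c(p)\geq\gamma^{-2}p$.

By Lemma~\ref{lem:cb} and Theorem~\ref{thm:fixed}, the closure of $\Theta p$ contains a central vector $h$. Then $h\geq\gamma^{-2}p$, and $\lambda(a)h=h\lambda(a^*)^*$ for all $a\in A$. Consequently $\langle\xi\mid\eta\rangle:=\xi^*h^{-1}\eta$ is an inner product with an equivalent norm, for which $\lambda$ is a $*$-homomorphism. The same argument applied to $\overline X$ gives a left inner product. Finite Pimsner--Popa bases exist because both modules are finitely generated projective.

Finally, let $X\subseteq B$ be biprojective, and give it the norm of $pA^m$. The inclusion $pA^m\to B$ is a right module map, so it is continuous. As it is injective, the left action $\lambda\colon A\to pM_m(A)p$ has closed graph. So $X$ is a Banach bimodule, and the first part applies.
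\end{proof}

\section{Characterization of discrete inclusions of simple C*-algebras}\label{sec:char}

\begin{defn}
An inclusion $A\subset B$ is \textbf{algebraically discrete} if the biprojective $A$-$A$ sub-bimodules of $B$ span a dense subspace.
\end{defn}

Every C*-discrete inclusion has this property. In this section we fix an irreducible, algebraically discrete inclusion $A\subset B$, and write $\bbB=\langle B\rangle$. By Proposition~\ref{prop:unitarize}, $B^\diamondsuit$ is dense in $B$.

\subsection{The conditional expectation}

\begin{prop}\label{prop:E}
There is exactly one conditional expectation $E\colon B\to A$.
\end{prop}
\begin{proof}
By irreducibility, every bimodule map $A\to B$ is a multiple of the inclusion. So each $x\in B^\diamondsuit$ can be written as $x=a+f(\xi)$, where $a\in A$, $f\in\bbB(L)$, $\xi\in L$, and $L$ has no summand isomorphic to $A$. Any conditional expectation vanishes on $f[L]$ by Schur's Lemma. This gives uniqueness.

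For existence, let $t<\max\Sp(\re a)$, and choose $\theta'$ with $\theta'(\re a)\geq t$. The only central vector of $L$ is $0$. So by Theorem~\ref{thm:fixed}, for each $\varepsilon>0$ there is $\theta$ with $\|\theta\theta'(f(\xi))\|<\varepsilon$. Then $\theta\theta'(\re x)\geq t-\varepsilon$, and we conclude that
\begin{equation}\label{eq:spec}
\max\Sp(\re a)\leq\max\Sp(\re x).
\end{equation}
Applying this to $\pm x$ and $\pm ix$ gives $\|a\|\leq2\|x\|$. So $E(x):=a$ is well defined, and it extends to a bounded bimodule projection $B\to A$. By continuity \eqref{eq:spec} holds for all $x\in B$, with $a=E(x)$. If $x\geq0$, then \eqref{eq:spec} for $\pm ix$ shows that $E(x)$ is self-adjoint, and \eqref{eq:spec} for $-x$ shows that $E(x)\geq0$. Thus $E$ is a conditional expectation.
\end{proof}

\subsection{Fourier coefficients}
We do not yet know that $E$ is faithful, so we set up the Fourier projections directly. Let $K$ and $L$ be simple, $f\in\bbB(K)$ and $g\in\bbB(L)$. Then $E(f(\xi)^*g(\eta))=\langle\xi\mid T\eta\rangle$ for a bimodule map $T\colon L\to K$. So this expression vanishes if $L\not\cong K$. For $L=K$ there is a scalar $(f\mid g)$ with
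\begin{equation}\label{eq:schur}
E(f(\xi)^*g(\eta))=(f\mid g)\,\langle\xi\mid\eta\rangle.
\end{equation}

Realize the left Hilbert module $K$ as the space of rows $\zeta\in A^n$ with $\zeta q=\zeta$, for a projection $q\in M_n(A)$. The right action is $\zeta\mapsto\zeta\rho(a)$, for a unital $*$-homomorphism $\rho\colon A\to qM_n(A)q$. The rows $v_j$ of $q$ form a left basis, and the left Watatani index $\iota_K=\sum_j\langle v_j\mid v_j\rangle$ is a positive scalar. Make the space of columns $qB^n$ a bimodule by $a\cdot w\cdot b=\rho(a)wb$. The formulas
\[
w_f=(f(v_j))_j,\qquad f(\zeta)=\zeta w_f
\]
identify $\bbB(K)$ with the central vectors of $qB^n$. The element $w_f^*w_g$ commutes with $A$, so it is a scalar. Hence
\begin{equation}\label{eq:ww}
w_f^*w_g=E(w_f^*w_g)=\iota_K\,(f\mid g).
\end{equation}

\begin{lem}
For simple $K$, the space $\bbB(K)$ is a finite dimensional Hilbert space under $(\,\cdot\mid\cdot\,)$.
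\end{lem}
\begin{proof}
The form is positive definite by \eqref{eq:ww}. Let $\{u_i\}$ be a right basis of $K$, and let $r_f$ be the row $(f(u_i))_i$. Then $r_fr_g^*$ commutes with $A$, and so defines a second inner product on $\bbB(K)$. Since $f(u_i)=u_iw_f$, there is a constant $C$ with $r_fr_f^*\leq C(f\mid f)$ for all $f$.

Suppose $f_1,\dots,f_k$ are orthonormal for the second inner product. The matrix with rows $r_{f_s}$ is a co-isometry, so $\sum_sr_{f_s}^*r_{f_s}\leq1$. Apply $E$ entrywise. As $(\langle u_i\mid u_j\rangle)_{i,j}$ is a nonzero projection, \eqref{eq:schur} gives $\sum_s(f_s\mid f_s)\leq1$. Hence $k\leq C$.
\end{proof}

Let $B_K$ be the span of the ranges of the maps in $\bbB(K)$. Summing over an orthonormal basis of $\bbB(K)$, define
\begin{equation}\label{eq:P}
P_K(x)=\sum_f\sum_if(u_i)\,E(f(u_i)^*x).
\end{equation}
By \eqref{eq:schur}, $P_K$ is a bounded projection onto $B_K$ that kills $B_L$ for simple $L\not\cong K$. These properties determine $P_K$, because $B^\diamondsuit=\bigoplus_KB_K$ is dense. By the same density, $P_K$ is bimodular, $P_A=E$, and $P_{\overline K}(x^*)=P_K(x)^*$. We call $P_K(x)$ the $K$-th \textbf{Fourier coefficient} of $x$.

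\begin{thm}\label{thm:fourier}
Let $X\subseteq B$ be a closed $A$-$A$ sub-bimodule, let $K$ be simple, and put
\[
\mathbb X(K)=\{f\in\bbB(K)\mid f[K]\subseteq X\}.
\]
Then $P_K[X]$ is the span of the ranges of the maps in $\mathbb X(K)$. In particular $P_K[X]\subseteq X$.
\end{thm}
\begin{proof}
By \eqref{eq:P}, it suffices to show that $E(g(\zeta)^*x)=0$ for all $g\perp\mathbb X(K)$, $\zeta\in K$ and $x\in X$. Suppose that this fails for some $g,\zeta,x$. The map
\[
\Lambda\colon qB^n\to A,\qquad\Lambda(w)=E(w_g^*w),
\]
is bimodular, and $\Lambda(\zeta^*x)=E(g(\zeta)^*x)\neq0$. So $\Lambda[qX^n]$ is a nonzero ideal of $A$, and there is $w\in qX^n$ with $\Lambda(w)=1$.

Lemma~\ref{lem:limit} applies to $qB^n$. Indeed, $\Theta$ acts on it by contractions. It is densely spanned by the ranges of the bimodule maps $\overline K\boxtimes L\to qB^n$, $\overline\zeta\boxtimes\eta\mapsto\zeta^*f(\eta)$, with $f\in\bbB(L)$. Hence the closure of $\Theta w$ contains a central vector $w_f$. This vector still lies in $qX^n$, so $f\in\mathbb X(K)$. It also still satisfies $\Lambda(w_f)=1$. By \eqref{eq:ww} this contradicts $(g\mid f)=0$.
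\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\begin{thm}[Theorem~\ref{thmA}]\label{thm:char}
The set $J=\{x\in B\mid E(x^*x)=0\}$ is the largest proper ideal of $B$, and the following are equivalent:
\begin{enumerate}[label=(\arabic*),nosep]
\item $B$ is simple;
\item $E$ is faithful;
\item every C*-algebra between $A$ and $B$ is simple;
\item $A\subset B$ is isomorphic to $A\subset A\rtimes_{F,r}\bbB'$, for an outer action $F$ of a UTC and a connected C*-algebra object $\bbB'$.
\end{enumerate}
Moreover, the equivalence of categories in Theorem~\ref{thmA} holds.
\end{thm}
\begin{proof}
The set $J$ is a closed left ideal. By the Cauchy--Schwarz inequality, $x\in J$ if and only if $E(y^*x)=0$ for all $y\in B^\diamondsuit$. For $y\in B_K$ we have $E(y^*x)=E(y^*P_K(x))$. Together with \eqref{eq:P}, this gives $J=\bigcap_K\ker P_K$. So $J$ is self-adjoint, and hence is a proper two-sided ideal.

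Let $A\subseteq D\subseteq B$ be a C*-algebra, and let $I$ be a closed ideal of $D$ containing some $x\notin J$. By Theorem~\ref{thm:fourier}, $I$ contains the nonzero element $E(x^*x)$ of $A$. So $1\in I$. This proves the first assertion and (2)$\Rightarrow$(3). The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are now clear.

If $E$ is faithful, then the inclusion is C*-discrete, and Theorem~\ref{thm:HPN} gives (4). Conversely, (4) provides a faithful expectation, which must be $E$.

Thus the objects on the left in Theorem~\ref{thmA} are the inclusions of Theorem~\ref{thm:HPN}. If $\psi\colon B\to B'$ is a bimodular ucp map between two of them, then $E'\circ\psi$ is a conditional expectation, so it equals $E$. The morphisms therefore agree as well.
\end{proof}

\begin{ex}\label{ex:nonsimple}
Let $A=\bbC1+\mathcal K(\ell^2\mathbb Z)$, which has trivial center but is not simple. Let $B$ be generated by $A$ and the bilateral shift $U$. The inclusion is irreducible, and the bimodules $AU^k=U^kA$ are free of rank one on both sides. A conditional expectation would satisfy $kE(U)k'=kUk'$ for all compact $k,k'$, and so $E(U)=U\notin A$. Hence there is none.
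\end{ex}

\section{Intermediate C*-algebras}

In this section $A\subset B$ is irreducible and C*-discrete, and $\bbB=\langle B\rangle$. Intermediate algebras are equipped with the restriction of $E$.

\subsection{The interval of a subalgebra object}

\begin{defn}
A \textbf{subalgebra object} $\bbD\subseteq\bbB$ is a linear subfunctor that contains the inclusion map $A\to B$ and is closed under the product and the involution. The ranges of its maps make up a $*$-algebra $\bbD^\diamondsuit$, with $A\subseteq\bbD^\diamondsuit\subseteq B^\diamondsuit$. We put
\[
\lo=\overline{\bbD^\diamondsuit}^{\,\|\cdot\|},\qquad
\hi=\{x\in B\mid P_K(x)\in\bbD^\diamondsuit\text{ for all simple }K\},\qquad
\cD=\overline{\bbD^\diamondsuit\Omega}\subseteq\cB.
\]
\end{defn}

For simple $K$, the space $\bbD^\diamondsuit\cap B_K$ is the range of the partial sum of \eqref{eq:P} over an orthonormal basis of $\bbD(K)$. So it is closed, both in $B$ and in $\cB$. The $P_K$ induce mutually orthogonal projections on $\cB$ whose ranges span a dense subspace. Hence $x\Omega=\sum_KP_K(x)\Omega$ for all $x\in B$, and
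\begin{equation}\label{eq:hi}
\hi=\{x\in B\mid x\Omega\in\cD\}.
\end{equation}

\begin{thm}\label{thm:intervals}
The spaces $\lo\subseteq\hi$ are C*-algebras, and $\lo\cong A\rtimes_r\bbD$. For an intermediate C*-algebra $D$, we have $\langle D\rangle=\bbD$ if and only if $\lo\subseteq D\subseteq\hi$. In that case $A\subset D$ is PQR, and it is C*-discrete if and only if $D=\lo$.
\end{thm}
\begin{proof}
The space $\hi$ is closed and self-adjoint. Let $x\in\hi$ and $y\in\bbD^\diamondsuit$. Then $(xy)^*\Omega=y^*(x^*\Omega)\in\cD$, so $(xy)^*\in\hi$ by \eqref{eq:hi}, and therefore $xy\in\hi$. By continuity $x\cD\subseteq\cD$. Using \eqref{eq:hi} again, $\hi$ is closed under products.

If $\langle D\rangle=\bbD$, then clearly $\lo\subseteq D$, and $D\subseteq\hi$ by Theorem~\ref{thm:fourier}. Conversely, suppose that $\lo\subseteq D\subseteq\hi$. Then $\bbD\subseteq\langle D\rangle$. If $K$ is simple and $f\in\langle D\rangle(K)$, then $f[K]\subseteq\bbD^\diamondsuit\cap B_K$. By \eqref{eq:schur}, $f$ is orthogonal to $\bbD(K)^\perp$, so $f\in\bbD(K)$. Thus $\langle D\rangle=\bbD$.

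For such $D$ we have $\PQN(A\subset D)=\bbD^\diamondsuit$. Its norm closure is $\lo$, and $\bbD^\diamondsuit\Omega$ is dense in $D\Omega$ by \eqref{eq:hi}. This gives the last sentence of the statement. Theorem~\ref{thm:HPN} then gives $\lo\cong A\rtimes_r\bbD$.
\end{proof}

Since $\langle D\rangle$ is a subalgebra object for every intermediate $D$, these intervals partition the lattice of intermediate C*-algebras.

\subsection{The Galois correspondence}

\begin{defn}
We say that $\bbB$ is \textbf{tracial up to scaling} if, for every simple $K$, the involution $\sharp\colon\bbB(K)\to\bbB(\overline K)$ preserves orthogonality.
\end{defn}

The tracial algebra objects of \cite{JP,HPN2} have this property, since for them $\sharp$ is antiunitary in the balanced normalization. So does any $\bbB$ with $\dim\bbB(K)\leq1$ for all simple $K$. It also holds if $\tau\circ E$ is a trace for some state $\tau$ on $A$. Indeed, $\tau$ is then faithful, and \eqref{eq:schur} gives $(g^\sharp\mid f^\sharp)\,\tau(\langle\overline\xi\mid\overline\xi\rangle)=(f\mid g)\,\tau(\langle\xi\mid\xi\rangle)$.

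\begin{thm}\label{thm:galois}
If $\lo$ is the range of a conditional expectation on $B$, then $\lo=\hi$. If $\bbB$ is tracial up to scaling, this is so for every $\bbD$. In that case every intermediate C*-algebra is C*-discrete over $A$ and is the range of an $E$-preserving conditional expectation, and $\bbD\mapsto\lo$ is a lattice isomorphism.
\end{thm}
\begin{proof}
A conditional expectation $\Phi\colon B\to\lo$ is $A$-bimodular. So it preserves each $B_K$ and commutes with each $P_K$. For $x\in\hi$ we get $P_K(\Phi(x))=\Phi(P_K(x))=P_K(x)$ for all $K$. Since $E$ is faithful, $x=\Phi(x)\in\lo$.

Now let $\bbB$ be tracial up to scaling. We construct $\Phi$ by the usual orthogonality argument (compare \cite[Theorem A]{HPN2} for tracial $\bbB$). Let
\[
Y=\{y\in B^\diamondsuit\mid E(d^*y)=0\text{ for all }d\in\bbD^\diamondsuit\}.
\]
This is a left $\bbD^\diamondsuit$-module. It is spanned by the ranges of the maps in $\bbD(K)^\perp$, for simple $K$, so $B^\diamondsuit=\bbD^\diamondsuit\oplus Y$. By hypothesis $Y$ is self-adjoint, and hence it is a $\bbD^\diamondsuit$-bimodule. Let $\Phi\colon B^\diamondsuit\to\bbD^\diamondsuit$ be the projection along $Y$. As $Y\subseteq\ker E$, we have $E\circ\Phi=E$ and
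\[
\langle d\Omega\mid\Phi(b)d'\Omega\rangle=\langle d\Omega\mid b\,d'\Omega\rangle\qquad(d,d'\in\bbD^\diamondsuit,\ b\in B^\diamondsuit).
\]
Since $\lo$ acts faithfully on $\cD$, it follows that $\|\Phi(b)\|\leq\|b\|$. So $\Phi$ extends to a conditional expectation onto $\lo$. The remaining claims follow from Theorem~\ref{thm:intervals}.
\end{proof}

\begin{remark}
We also have $\lo=\hi$ for all $\bbD$ whenever the identity of $B$ is a pointwise norm limit of linear combinations of the $P_K$. Indeed, such combinations map $\hi$ into $\bbD^\diamondsuit$. For crossed products by groups, this is how the approximation property is used in \cite[Proposition 3.4]{Suz}. A counterexample must therefore violate both this condition and traciality.
\end{remark}

\section{An intermediate algebra that is not discrete}\label{sec:example}

We shall first find a group $\Gamma$, compact $\Gamma$-spaces $Y$ and $Z$, and an element of $C(Y\times Z)\rtimes_r\Gamma$ that has all its Fourier coefficients in $C(Y)$ but is not in $C(Y)\rtimes_r\Gamma$. The space $Z$ will be chosen so that a commensurated subgroup of $\Gamma$ acts on it minimally and through finite quotients on each locally constant function. This will let us place the example inside an irreducible C*-discrete inclusion.

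The idea is to hide a sign $\beta$ in the correlation between labels at pairs of distant vertices of an expander. The two vertices of a pair share a copy of Thompson's group. Functions on the Cantor set can pass a label from one vertex to the other, while the group algebra cannot.

\subsection{Expanders and Thompson's group}

\begin{lem}\label{lem:graphs}
There are a countable group $\Pi$, a countable $\Pi$-set $S$ with a point $o$, a finite set $\Sigma\subset\Pi$, and finite $4$-regular graphs $X_n$ with vertex sets contained in $\Pi$, such that:
\begin{enumerate}[label=(\arabic*),nosep]
\item $v^{-1}w\in\Sigma$ whenever $v,w\in X_n$ are adjacent;
\item for some $\kappa\in(0,1)$, the normalized adjacency matrix of each $X_n$ has $1$ as a simple eigenvalue, and its other eigenvalues are at most $1-\kappa$;
\item for each $v\in X_n$ there is exactly one other vertex $v'\in X_n$ with $v'o=vo$;
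\item for each finite $F\subset\Pi$ and all large $n$, no translate $gF$ contains a pair $\{v,v'\}\subset X_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X_n$ and $\overline X_n$ be the Cayley graphs of $SL_2(\mathbb F_{\ell_n})$ and $PSL_2(\mathbb F_{\ell_n})$ from \ref{q:exp}, and let $v\mapsto\overline v$ be the two-fold covering. Apply \ref{q:osa} twice, passing to subsequences. This gives finitely generated groups $G_1,G_2$ and isometric embeddings $i_1\colon\overline X_n\to G_1$ and $i_2\colon X_n\to G_2$.

Put $\Pi=G_1\times G_2$, and embed $X_n$ by $v\mapsto(i_1(\overline v),i_2(v))$. Let $S=G_1$, with $\Pi$ acting through its first factor, and let $o=e$. Then (1)--(3) hold, with $v'=-v$. The distance from $v$ to $-v$ in $X_n$ is at least the girth of $\overline X_n$. Since $i_2$ is isometric, (4) follows.
\end{proof}

Let $Z_0=\{0,1\}^{\mathbb N}$. Thompson's group $V$ consists of the homeomorphisms of $Z_0$ that carry one finite partition into cylinders to another by replacing prefixes. Let $V_0\subset V$ be the locally finite subgroup of those elements that are automorphisms of the rooted binary tree. It acts minimally and preserves the uniform Bernoulli measure. It is also commensurated by $V$. Indeed, for $g\in V$, the elements of $V_0$ preserving each cylinder of a partition for $g$ form a subgroup of finite index, which $g$ conjugates into $V_0$.

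Define $s\in C(Z_0)$ to be $1$ on sequences that begin with $0$, and $-1$ on the others. Define elements $t_{\pm1}\in V$ of order three by
\[
t_{1}\colon\ 00\omega\mapsto01\omega\mapsto1\omega\mapsto00\omega,\qquad
t_{-1}\colon\ 10\omega\mapsto11\omega\mapsto0\omega\mapsto10\omega.
\]
For a sign $\tau$ and a cube root of unity $z$, consider the projection
\[
q_{\tau,z}=\tfrac13\big(1+zt_\tau+z^2t_\tau^2\big)\in C_r^*(V)\subset C(Z_0)\rtimes_rV.
\]

\begin{lem}\label{lem:site}
Let $\tr$ be the canonical trace of $C_r^*(V)$.
\begin{enumerate}[label=(\arabic*),nosep]
\item The functionals $3\tr(q_{\tau,z}\,\cdot\,)$ are states on $C_r^*(V)$. For either $\tau$, their average over $z$ is $\tr$.
\item In $C(Z_0)\rtimes_rV$ we have $\tau s\geq\frac16-8(1-q_{\tau,z})$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $\tr(q_{\tau,z})=\frac13$ and $\sum_zq_{\tau,z}=1$. For (2), write $q=q_{\tau,z}$. The average of $s$ over every $t_\tau$-orbit is $\tau/3$, so $q(\tau s)q=\frac13q$. Take a unit vector $\xi$ in a faithful representation, and put $a=\|q\xi\|$ and $b=\|(1-q)\xi\|$. Using $2ab\leq\frac16a^2+6b^2$, we get
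\[
\langle\xi\mid\tau s\xi\rangle\geq\tfrac13a^2-2ab-b^2\geq\tfrac16a^2-7b^2\geq\tfrac16-8b^2.\qedhere
\]
\end{proof}

\subsection{An element that is not a limit of Fourier polynomials}

\begin{construction}\label{constr}
Put
\[
L=\bigoplus_SV,\qquad\Gamma=L\rtimes\Pi,\qquad\Lambda=\bigoplus_SV_0,\qquad Z=Z_0^S.
\]
The group $\Gamma$ acts on $Z$, with $L$ acting coordinatewise and $\Pi$ permuting the coordinates. It commensurates $\Lambda$. Let
\[
P=C(Z)\rtimes_rL=\bigotimes_S\big(C(Z_0)\rtimes_rV\big),\qquad Q=C_r^*(L)=\bigotimes_SC_r^*(V)\subset P,
\]
with minimal tensor products. We write $a_j$ for the copy of $a$ in the factor $j\in S$, and $\sigma_g(a_j)=a_{gj}$ for the action of $\Pi$.

For each $n$, choose $T_n\subset X_n$ containing one vertex from each pair $\{v,v'\}$. Take a sign $\beta$, signs $\tau=(\tau_t)_{t\in T_n}$, and cube roots of unity $z=(z_t)_{t\in T_n}$. These define a \textbf{basic configuration} $y=y(n,\beta,\tau,z)$, which is a function from $\Pi$ to a fixed finite alphabet:
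\begin{itemize}[nosep]
\item $y(v)$ is a blank symbol if $v\notin X_n$;
\item for $v\in X_n$, the symbol $y(v)$ consists of the set $\{v^{-1}w\mid w\text{ adjacent to }v\}\subseteq\Sigma$ and a label;
\item for $t\in T_n$, the vertex $t$ has the \textbf{test label} $(\tau_t,z_t)$, and $t'$ has the \textbf{read label} $\beta\tau_t$.
\end{itemize}
Let $\Pi$ act on configurations by $(gy)(v)=y(g^{-1}v)$. Let $Y$ be the closure, in the product topology, of the set of translates of basic configurations. The group $\Gamma$ acts on $Y$ through $\Pi$.
\end{construction}

\begin{prop}\label{prop:x}
There is $x\in C(Y\times Z)\rtimes_r\Gamma$ whose Fourier coefficients all lie in $C(Y)$, but which does not belong to $C(Y)\rtimes_r\Gamma$.
\end{prop}
\begin{proof}
We identify the two crossed products with
\[
\mathfrak P=C(Y,P)\rtimes_r\Pi\quad\supset\quad\mathfrak Q=C(Y,Q)\rtimes_r\Pi.
\]
For $b\in\mathfrak P$, write $b_g\in C(Y,P)$ for its coefficient at $g\in\Pi$. Evaluation at $y\in Y$ induces a regular representation $\pi_y$ of $\mathfrak P$ on the Hilbert module $\ell^2(\Pi)\otimes P$, with matrix entries
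\begin{equation}\label{eq:entries}
\pi_y(b)_{v,vg}=\sigma_v\big(b_g(v^{-1}y)\big)\qquad(v,g\in\Pi).
\end{equation}
The translates of basic configurations are dense in $Y$, so the $\pi_y$ with $y$ basic form a faithful family. From now on $y=y(n,\beta,\tau,z)$ is basic.

\medskip\noindent\emph{Step 1: three elements of $\mathfrak P$.}
Let $\chi_g\in C(Y)$ indicate that the subset of $\Sigma$ recorded at $e$ contains $g$. By \eqref{eq:entries}, $\pi_y(\frac14\sum_{g\in\Sigma}\chi_gu_g)$ is the normalized adjacency matrix of $X_n$, extended by zero. By Lemma~\ref{lem:graphs}(2), functional calculus gives a projection $p\in\mathfrak P$ with $\pi_y(p)=p_n\otimes1$. Here $p_n$ is the rank one projection onto the constant functions on $X_n$.

Define $h,r\in C(Y,P)$ in terms of the symbol at $e$. If it has a test label $(\tau_0,z_0)$, then $h$ takes the value $2(1-q_{\tau_0,z_0})_o$. If it has a read label $\eta$, then $r$ takes the value $2\eta\,s_o$. All other values of $h$ and $r$ are zero. Since $t'o=to$ and $|X_n|=2|T_n|$, we find
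\begin{align*}
\pi_y(php)&=p_n\otimes H_y,&H_y&=\frac1{|T_n|}\sum_{t\in T_n}(1-q_{\tau_t,z_t})_{to}\ \in Q,\\
\pi_y(prp)&=\beta\,p_n\otimes R_y,&R_y&=\frac1{|T_n|}\sum_{t\in T_n}\tau_t\,s_{to}\ \in P.
\end{align*}
By Lemma~\ref{lem:site}(2), $R_y\geq\frac16-8H_y$.

\medskip\noindent\emph{Step 2: the element $x$.}
Let $k(u)=\max\{1-96u,0\}$, and put $c=p\,k(php)$ and $w=crc$. Then $\pi_y(c)=p_n\otimes k(H_y)$ and $\pi_y(w)=\beta\,p_n\otimes W_y$, where
\[
W_y=k(H_y)R_yk(H_y)\geq\big(\tfrac16-\tfrac8{96}\big)k(H_y)^2=\tfrac1{12}k(H_y)^2.
\]
So the positive part $w_+$ has $\pi_y(w_+)=p_n\otimes W_y$ if $\beta=1$, and $\pi_y(w_+)=0$ if $\beta=-1$. For $\varepsilon>0$ put $x_\varepsilon=w_+(\varepsilon+w_+)^{-1}c$. If $\beta=-1$, then $\pi_y(x_\varepsilon)=0$. If $\beta=1$, then
\[
\|\pi_y(c-x_\varepsilon)\|^2=\|\varepsilon(\varepsilon+W_y)^{-1}k(H_y)\|^2\leq12\,\|\varepsilon^2W_y(\varepsilon+W_y)^{-2}\|\leq3\varepsilon.
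\]
These bounds are uniform in $y$. Hence $x_\varepsilon$ converges, as $\varepsilon\to0$, to an element $x\in\mathfrak P$ with
\begin{equation}\label{eq:x}
\pi_y(x)=\begin{cases}p_n\otimes k(H_y)&\text{if }\beta=1,\\0&\text{if }\beta=-1.\end{cases}
\end{equation}
All matrix entries in \eqref{eq:x} lie in $Q$. By \eqref{eq:entries} and continuity, $x_g\in C(Y,Q)$ for every $g\in\Pi$. Therefore the Fourier coefficients of $x$ over $\Gamma$ lie in $C(Y)$.

\medskip\noindent\emph{Step 3: $x\notin\mathfrak Q$.}
The points $to$, for $t\in T_n$, are distinct. Let $\psi_y$ be the product state on $Q$ that is $3\tr(q_{\tau_t,z_t}\,\cdot\,)$ on the factor $to$, and is $\tr$ on the remaining factors. Then $\psi_y(H_y)=0$, so $\psi_y(k(H_y))=k(0)=1$. Define states on $\mathfrak Q$ by
\[
\Psi_n^\beta(b)=\mathbb E_{\tau,z}\ \frac1{|X_n|}\sum_{v,v_1\in X_n}\psi_y\big(\pi_y(b)_{v,v_1}\big),\qquad y=y(n,\beta,\tau,z),
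\]
where the $\tau_t$ and $z_t$ are independent and uniformly distributed. If $x$ were in $\mathfrak Q$, then \eqref{eq:x} would give $\Psi_n^{1}(x)=1$ and $\Psi_n^{-1}(x)=0$ for all $n$. It therefore suffices to prove that
\begin{equation}\label{eq:blind}
\Psi_n^{1}(b)-\Psi_n^{-1}(b)\to0\qquad\text{for all }b\in\mathfrak Q.
\end{equation}

By linearity and density, we may take $b=(\phi\otimes a)u_g$, where $a\in Q$ and $\phi\in C(Y)$ depends only on the symbols in a finite set $F\subset\Pi$. Then
\[
\Psi_n^\beta(b)=\frac1{|X_n|}\sum_{v\in X_n\cap X_ng^{-1}}\mathbb E_{\tau,z}\big[\phi(v^{-1}y)\,\psi_y(\sigma_v(a))\big].
\]
Let $n$ be large enough for Lemma~\ref{lem:graphs}(4). Fix $v$, and let $U=\{t\in T_n\mid t'\in vF\}$. Then $U\cap vF=\emptyset$. The number $\phi(v^{-1}y)$ depends only on the restriction of $y$ to $vF$, so it is a function of
\[
(\tau_t,z_t)_{t\in T_n\setminus U}\qquad\text{and}\qquad(\beta\tau_t)_{t\in U}.
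\]
In particular it does not involve $(z_t)_{t\in U}$. By Lemma~\ref{lem:site}(1), averaging $\psi_y$ over $(z_t)_{t\in U}$ gives a state that depends only on $(\tau_t,z_t)_{t\in T_n\setminus U}$. After this averaging, $\beta$ and $(\tau_t)_{t\in U}$ enter only through $(\beta\tau_t)_{t\in U}$. That family is uniformly distributed and independent of the other variables, for either $\beta$. Hence $\Psi_n^1(b)=\Psi_n^{-1}(b)$, which proves \eqref{eq:blind}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

It remains to replace $C(Y)$ by a simple algebra.

\begin{lem}\label{lem:M}
There is a simple separable unital C*-algebra $M\supset C(Y)$, with an outer action $\alpha$ of $\Gamma$ extending the given one, and an equivariant conditional expectation $M\to C(Y)$. Moreover, $M\rtimes_r\Lambda\cong\cO_2$.
\end{lem}
\begin{proof}
Take a covariant representation of $(C(Y),\Gamma)$ on a separable Hilbert space $\mathcal H$, in which $C(Y)$ acts faithfully and with infinite multiplicity. Let $\mathcal T\supset C(Y)$ be the algebra given by \ref{q:kum}. The diagonal action of $\Gamma$ on $\mathcal H\otimes C(Y)$ induces an action on $\mathcal T$. Compression to the vacuum summand of the Fock module is an equivariant conditional expectation $\mathcal T\to C(Y)$. Put
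\[
M_1=\mathcal T\otimes\bigotimes_{\Gamma\times\mathbb N}M_2(\bbC),\qquad M=M_1\otimes\cO_2,
\]
where $\Gamma$ shifts the matrix factors and acts trivially on $\cO_2$. The required expectation is the tensor product of the one above, the trace, and any state of $\cO_2$.

Let $e_k$ be a rank one projection in the matrix factor $(e,k)$. Then $(e_k)$ is a central sequence, and $\|\alpha_g(e_k)-e_k\|=1$ for $g\neq e$. So the actions on $M_1$ and on $M$ are outer. By \ref{q:kis}, $M_1\rtimes_r\Lambda$ is simple. It is nuclear because $\Lambda$ is locally finite. Hence $M\rtimes_r\Lambda=(M_1\rtimes_r\Lambda)\otimes\cO_2\cong\cO_2$.
\end{proof}

\begin{thm}[Theorem~\ref{thmC}]\label{thm:counter}
Consider
\[
A=M\rtimes_r\Lambda\ \subset\ D_0=M\rtimes_r\Gamma\ \subset\ B=(M\otimes C(Z))\rtimes_r\Gamma,
\]
and let $\bbD=\langle D_0\rangle$. Then $A\cong\cO_2$, the inclusion $A\subset B$ is irreducible and C*-discrete, and $D_0=\lo\neq\hi$. Consequently $D=\hi$ is simple and separable, and $A\subset D$ is PQR but not C*-discrete. It has the same algebra object as the C*-discrete inclusion $A\subset D_0$.
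\end{thm}
\begin{proof}
\emph{Irreducibility.} Let $b\in A'\cap B$, with Fourier coefficients $b_g\in C(Z,M)$ for $g\in\Gamma$. For $m\in M$ and $\omega\in Z$ we have $m\,b_g(\omega)=b_g(\omega)\alpha_g(m)$. Since $M$ is simple and $\alpha$ is outer, $b_g=0$ for $g\neq e$, and $b_e\in C(Z)$. As $b$ commutes with $\Lambda$, which acts minimally on $Z$, it is a scalar.

\medskip\noindent\emph{Discreteness.} Let $\nu$ be the product Bernoulli measure on $Z$. It is $\Lambda$-invariant and has full support. Compose the canonical expectation onto $(M\otimes C(Z))\rtimes_r\Lambda$ with the map induced by ${\rm id}\otimes\nu$. This gives a faithful conditional expectation $E\colon B\to A$, with
\[
E(mfu_g)=1_\Lambda(g)\,\nu(f)\,mu_g\qquad(m\in M,\ f\in C(Z),\ g\in\Gamma).
\]
Let $\mathcal W\subset C(Z)$ be the space of functions that depend only on a fixed number of initial letters of a fixed finite set of coordinates. It is finite dimensional and $\Lambda$-invariant. For $g\in\Gamma$, let $X(\mathcal W,g)$ be the closed span of the elements $mfu_h$, with $m\in M$, $f\in\mathcal W$ and $h\in\Lambda g\Lambda$. This is an $A$-$A$ bimodule, and these bimodules span a dense subspace of $B$.

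Let $h$ run over representatives of the finitely many cosets $h\Lambda\subseteq\Lambda g\Lambda$. For each $h$, let $f$ run over a basis of $\mathcal W$ that is orthonormal in $L^2(h_*\nu)$. The elements $fu_h$ are orthonormal for the inner product $E(b^*b')$. So their right $A$-span is closed and free, and it equals $X(\mathcal W,g)$. In the same way, representatives of the cosets $\Lambda h$ and a basis of $\mathcal W$ orthonormal in $L^2(\nu)$ give a left basis, orthonormal for $E(bb'^*)$. Thus $X(\mathcal W,g)$ is biprojective, and $A\subset B$ is C*-discrete by Proposition~\ref{prop:unitarize}. The bimodules $X(\bbC,g)$ span a dense subspace of $D_0$, so $D_0=\lo$ by Theorem~\ref{thm:intervals}.

\medskip\noindent\emph{The interval is nontrivial.} Let $x\in C(Y\times Z)\rtimes_r\Gamma\subset B$ be given by Proposition~\ref{prop:x}. The expectation of Lemma~\ref{lem:M} induces a conditional expectation $B\to C(Y\times Z)\rtimes_r\Gamma$. It fixes $x$ and maps $D_0$ into $C(Y)\rtimes_r\Gamma$. Hence $x\notin D_0$.

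Now let $h$ run over representatives of $\Gamma/\Lambda$. For each $h$, let $f$ run over a linear basis of the locally constant functions on $Z$ that contains $1$ and is orthonormal in $L^2(h_*\nu)$. The vectors $fu_h\Omega$ are orthonormal and generate $\cB$ as a right Hilbert module. The Fourier coefficients $x_g$, for $g\in\Gamma$, lie in $M$. So the coefficient of $\langle fu_h\Omega\mid x\Omega\rangle=E(u_h^*\overline fx)\in A$ at $\lambda\in\Lambda$ is
\[
\Big(\int\overline f\,d(h_*\nu)\Big)\,\alpha_h^{-1}(x_{h\lambda}),
\]
which vanishes unless $f=1$. Thus $x\Omega$ lies in the closed span of the spaces $u_hA\Omega\subset D_0\Omega$. By \eqref{eq:hi}, $x\in\hi$.

The remaining assertions follow from Theorems~\ref{thm:char} and~\ref{thm:intervals}.
\end{proof}

\begin{remark}
Two points are left open. We do not know whether projectivity can be dropped from Theorem~\ref{thmA}, keeping only finite generation on both sides. Also, the algebra $B$ above is not exact, since $\Pi$ contains expanders. We do not know whether $\lo\neq\hi$ can occur for exact $B$.
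\end{remark}

\end{document}
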